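\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Layered minimizers of the vector Allen--Cahn energy in $\R^2$.\\
A short proof of their characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a potential on $\R^m$ with two nondegenerate wells $a_\pm$, joined
by finitely many minimizing heteroclinic orbits, all of them nondegenerate.
Fusco proved that a bounded planar minimizer of the Allen--Cahn energy which
avoids $a_-$ in an upper half-plane and $a_+$ in a lower one converges
exponentially, at the two ends of its interface, to translates of these orbits,
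and is one-dimensional if the two orbits coincide.

We give a short self-contained proof of this theorem. It consists of one energy
comparison in discs, one in strips, and a differential inequality for the $L^2$
norm of the derivative along the interface.
\end{abstract}

\section{Introduction}

This note concerns bounded solutions $u:\R^2\to\R^m$ of the system
\begin{equation}\label{system}
\Delta u=W_u(u),
\end{equation}
where $W_u$ is the gradient of a potential $W\in C^3(\R^m;\R)$. Our hypotheses
are those of Fusco \cite{F}. The potential vanishes at two distinct points
$a_-,a_+$, it is positive elsewhere, $\liminf_{|\zeta|\to\infty}W(\zeta)>0$,
and the Hessians $W_{uu}(a_\pm)$ are positive definite.

Let $\mathcal A$ be the class of maps $\varphi\in H^1_{\rm loc}(\R;\R^m)$ with
$\varphi(\pm\infty)=a_\pm$, and set
\[
J(\varphi)=\int_\R\Big(\frac12|\varphi'|^2+W(\varphi)\Big)ds,\qquad
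c_0=\inf_{\mathcal A}J,\qquad
\M=\{\varphi\in\mathcal A: J(\varphi)=c_0\}.
\]
The set $\M$ is assumed to consist of the translates of $N\geq1$ maps
$\bar u_1,\dots,\bar u_N$, no two of which are translates of each other. Every
$\bar u\in\M$ solves $\bar u''=W_u(\bar u)$. Since $(a_\pm,0)$ are hyperbolic
equilibria of this equation, $\bar u-a_\pm$, $\bar u'$ and $\bar u''$ decay
exponentially at $\pm\infty$. The last hypothesis is that each $\bar u_j$, and
hence each $\bar u\in\M$, is \emph{nondegenerate}: the kernel of
\[
T_{\bar u}:H^2(\R;\R^m)\to L^2(\R;\R^m),\qquad
T_{\bar u}\varphi=-\varphi''+W_{uu}(\bar u)\varphi,
\]
is spanned by $\bar u'$.

For an open set $\Omega\subset\R^2$ write
$\J_\Omega(v)=\int_\Omega\big(\frac12|\nabla v|^2+W(v)\big)\,dx\,dy$.

\begin{definition}
By a \emph{minimizer} we mean a bounded map $u\in C^2(\R^2;\R^m)$ such that
$\J_\Omega(u)\leq\J_\Omega(v)$ whenever $\Omega$ is a bounded Lipschitz open set
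and $v\in H^1(\Omega;\R^m)$ is bounded and equals $u$ on $\partial\Omega$.
\end{definition}

Minimizers solve \eqref{system}. Their classification is a vector counterpart
of the problem raised by De Giorgi's conjecture, and the following is the main
result of \cite{F}. Here $\sigma(s)$ stands for $+$ if $s>0$ and for $-$
otherwise.

\begin{theorem}[Fusco]\label{main}
Under the above hypotheses, let $u$ be a minimizer, and suppose that there are
$\delta,\lambda>0$ with
\begin{equation}\label{avoid}
|u(x,y)-a_-|\geq\delta\ \text{ if }\ y\geq\lambda,\qquad
|u(x,y)-a_+|\geq\delta\ \text{ if }\ y\leq-\lambda.
\end{equation}
Then, for suitable $\bar u_\pm\in\{\bar u_1,\dots,\bar u_N\}$, $\eta_\pm\in\R$
and $k,K,k',K'>0$, the estimates
\begin{align}
|u(x,y)-a_{\sigma(y)}|&\leq Ke^{-k|y|},\label{asy-y}\\
|u(x,y)-\bar u_{\sigma(x)}(y-\eta_{\sigma(x)})|&\leq K'e^{-k'|x|}\label{asy-x}
\end{align}
hold on $\R^2$. If $\bar u_-=\bar u_+=\bar u$, then $u(x,y)=\bar u(y-\eta)$ for
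some $\eta\in\R$.
\end{theorem}

The case $\bar u_-\neq\bar u_+$ does occur. Such layered solutions were
constructed by Alama, Bronsard and Gui \cite{ABG} for symmetric potentials and
by Schatzman \cite{Sch} without symmetry. Other constructions are in
\cite{F,MS,Smy}, and \cite{AFS} gives a general account. We do not discuss
existence here. In the direction of rigidity, Sandier and Sternberg
\cite[Theorem 1.3]{SS} considered triple-well potentials on $\R^2$ with a unique
minimizing connection between any two wells, and showed that a minimizer with a
two-phase blow-down is one-dimensional; see also \cite{Geng}. Their condition
at infinity is weaker than \eqref{avoid}, but their result does not cover
multiple connections.

The proof in \cite{F} takes \eqref{asy-y} from the pointwise and density
estimates of \cite{F14,AF}. It then projects $u(x,\cdot)$ onto $\M$, follows the
translation parameter of the projection, and establishes convexity and lower
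bounds for the effective potential $J-c_0$. Two Hamiltonian identities give a
formula for the kinetic energy in the resulting coordinates. Rigidity comes from
two competitors obtained by reflecting the distance to $\M$.

Our proof needs neither density estimates nor coordinates near $\M$. It rests on
three observations.
\begin{enumerate}
\item Under \eqref{avoid}, $W(u)$ is comparable to $|u-a_+|^2$ in the whole
half-plane $y\geq\lambda$. A plain cut-off therefore yields \eqref{asy-y}.
\item The derivative $u_x$ solves the linearized equation and is orthogonal to
$u_y$. For large $|x|$ it is thus almost orthogonal to the kernel of
$T_{\bar u}$, where $\bar u\in\M$ is close to $u(x,\cdot)$, and its $L^2$ norm
decays exponentially. Integration in $x$ gives \eqref{asy-x}, including the
existence of $\eta_\pm$.
\item Sliding one connection by a fixed amount over a length $L$ costs $O(1/L)$.
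If $\bar u_-=\bar u_+$, this leaves no energy for $u_x$.
\end{enumerate}

Several ingredients are borrowed. The iteration behind the first observation is
Widman's hole-filling \cite{Wi}. The orthogonality in the second is a
Hamiltonian identity in the sense of Gui \cite{Gui}, and appears in
\cite{Sch,F}. A second order differential inequality for the squared norm of the
derivative is a standard route to exponential decay in Floer theory \cite{Sal};
in \cite{F} an inequality of this type is proved for the squared distance to
$\M$. The energy bound in strips, the spectral gap of $T_{\bar u}$ and the low
cost of slow translations are also used in \cite{F}, where the translation is
applied to $u$ to repair the end of a competitor. All of these are proved below.
We quote only interior elliptic estimates, interpolation, and Weyl's theorem on
the essential spectrum.

The proof occupies Section \ref{proof}, which opens with the decay in $y$.
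Section \ref{strips} contains the comparison in strips, Section \ref{kinetic}
the decay of $u_x$, and Section \ref{end} the conclusion.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and
the norm of $L^2(\R;\R^m)$. For maps of $(x,y)$ they are taken in $y$ at fixed
$x$. The $H^1$ norm is $\|w\|_1=(\|w\|^2+\|w'\|^2)^{1/2}$, and we recall that
$\|w\|_{L^\infty}\leq\|w\|_1$. The positive constants $C,k,K$ vary from one
formula to the next and depend only on $W$, $u$, $\delta$, $\lambda$ and the
$\bar u_j$.

\section{The proof of Theorem \ref{main}}\label{proof}

Fix $M$ with $|u|\leq M$ and $|\bar u_j|\leq M$ for all $j$. Then
$|a_\pm|\leq M$, and all our competitors take values in the ball
$|\zeta|\leq M$. As $\Delta u$ is bounded, interior estimates \cite{GT} bound $u$
in $C^{1,1/2}(\R^2)$. Since $W\in C^3$, the same holds for $W_u(u)$, and
Schauder's estimate gives
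\begin{equation}\label{schauder}
\|u\|_{C^{3,1/2}(\R^2)}\leq C.
\end{equation}

\begin{lemma}\label{decay}
For all $(x,y)\in\R^2$,
\[
|u(x,y)-a_{\sigma(y)}|+\sum_{1\leq|\alpha|\leq3}|D^\alpha u(x,y)|
\leq Ke^{-k|y|}.
\]
\end{lemma}

\begin{proof}
By \eqref{schauder} and symmetry it is enough to treat a point $z_0=(x,y)$ with
$y\geq\lambda+2$. For $|\zeta|\leq M$ we have
\begin{equation}\label{quadratic}
W(\zeta)\leq C|\zeta-a_+|^2,\qquad\text{and}\qquad
|\zeta-a_+|^2\leq CW(\zeta)\ \text{ if }\ |\zeta-a_-|\geq\delta.
\end{equation}
The second inequality holds because $a_+$ is nondegenerate and $W$ has no other
zero in the compact set in question.

Let $B_r$ be the disc with centre $z_0$ and radius $r$, let $E(r)=\J_{B_r}(u)$,
and let $n$ be the integer part of $y-\lambda$. By \eqref{avoid} and
\eqref{quadratic}, $|u-a_+|^2\leq CW(u)$ in $B_n$. For $r=2,\dots,n$ compare $u$
in $B_r$ with
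\[
v=a_++\phi\,(u-a_+),\qquad \phi(z)=(|z-z_0|-r+1)^+.
\]
This map equals $u$ on $\partial B_r$ and has no energy in $B_{r-1}$. In
$B_r\setminus B_{r-1}$ it satisfies
\[
\tfrac12|\nabla v|^2+W(v)\leq|\nabla u|^2+C|u-a_+|^2
\leq C_1\big(\tfrac12|\nabla u|^2+W(u)\big),
\]
with a constant $C_1>1$. Minimality gives $E(r)\leq C_1(E(r)-E(r-1))$, that is,
$E(r-1)\leq\theta E(r)$ with $\theta=1-1/C_1<1$. Since $E(n)\leq Cn^2$ by
\eqref{schauder}, we obtain
\[
\int_{B_1}|u-a_+|^2\leq CE(1)\leq Cn^2\theta^{n-1}\leq Ce^{-ky}.
\]
Now apply to $w=u-a_+$ the interpolation inequality
$\|w\|_{C^3(B_1)}\leq C\|w\|_{L^2(B_1)}^{1/9}\|w\|_{C^{3,1/2}(B_1)}^{8/9}$ and
use \eqref{schauder} again.
\end{proof}

Lemma \ref{decay} contains \eqref{asy-y}. It also shows that
$u(x,\cdot)\in\mathcal A$, and that $\|u(x,\cdot)-\bar u_1\|_1$ and
$\|D^\alpha u(x,\cdot)\|$, $1\leq|\alpha|\leq3$, are bounded uniformly in $x$.
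Finally, it justifies the differentiations under the integral sign made below.

\subsection{An upper bound for the energy in strips}\label{strips}

Define the \emph{excess} of $u$ at $x$ by
\[
g(x)=\tfrac12\|u_x(x,\cdot)\|^2+\big(J(u(x,\cdot))-c_0\big).
\]
Both terms are nonnegative, and $g'$ is bounded by Lemma \ref{decay}. For the
strip $\mathcal R_L=(-L,L)\times\R$ we have
$\int_{-L}^Lg\,dx=\J_{\mathcal R_L}(u)-2Lc_0$.

\begin{lemma}\label{compare}
Let $\bar u\in\M$, $\eta_\pm\in\R$ and $L\geq2$, and put
$w_\pm=u(\pm L,\cdot)-\bar u(\cdot-\eta_\pm)$. Then, with $C$ independent of
these data,
\begin{equation}\label{upper}
\int_{-L}^Lg\,dx\leq C\big(\|w_-\|_1^2+\|w_+\|_1^2\big)
+\frac{\|\bar u'\|^2(\eta_+-\eta_-)^2}{4(L-1)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be the affine function with $h(\pm(L-1))=\eta_\pm$, and define $v$ on
$\mathcal R_L$ by
\[
v(x,\cdot)=
\begin{cases}
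\bar u(\cdot-h(x)), & |x|\leq L-1,\\
\bar u(\cdot-\eta_\pm)+t\,w_\pm, & x=\pm(L-1+t),\quad 0\leq t\leq1.
\end{cases}
\]
The map $v$ is Lipschitz and equals $u$ for $x=\pm L$. With
$\chi_R(y)=\min\{1,(R-|y|)^+\}$, the map $u+\chi_R(v-u)$ is a competitor for $u$
in the rectangle $(-L,L)\times(-R,R)$. Both $u$ and $v$ approach $a_\pm$
exponentially as $y\to\pm\infty$, and their gradients decay exponentially. So we
may let $R\to\infty$ and obtain $\J_{\mathcal R_L}(u)\leq\J_{\mathcal R_L}(v)$,
that is,
\[
\int_{-L}^Lg\,dx\leq
\int_{-L}^L\Big(\tfrac12\|v_x(x,\cdot)\|^2+J(v(x,\cdot))-c_0\Big)dx.
\]
For $|x|<L-1$ the integrand on the right is $\frac12(h')^2\|\bar u'\|^2$, which
accounts for the last term of \eqref{upper}. For $L-1<\pm x<L$ we have
$\|v_x\|=\|w_\pm\|$. Moreover, the first variation of $J$ vanishes at
$\bar u(\cdot-\eta_\pm)$ and $W_{uu}$ is bounded on $|\zeta|\leq M$, so Taylor's
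formula gives $J(v(x,\cdot))-c_0\leq C\|w_\pm\|_1^2$ for these $x$.
\end{proof}

\begin{lemma}\label{limits}
As $|x|\to\infty$, $\|u_x(x,\cdot)\|\to0$. Every sequence $x_n$ with
$|x_n|\to\infty$ has a subsequence along which
$\|u(x_n,\cdot)-\bar u\|_1\to0$ for some $\bar u\in\M$.
\end{lemma}

\begin{proof}
For $\bar u=\bar u_1$ and $\eta_\pm=0$ the right side of \eqref{upper} is bounded
independently of $L$. Thus $g$ is nonnegative, integrable and Lipschitz, and so
$g(x)\to0$ as $|x|\to\infty$. This means that $\|u_x(x,\cdot)\|\to0$ and
$J(u(x,\cdot))\to c_0$.

By Lemma \ref{decay} and the Arzel\`a--Ascoli theorem, a subsequence of
$u(x_n,\cdot)$ converges in $C^1_{\rm loc}$ to some $\bar u\in\mathcal A$. The
exponential bound of that lemma allows dominated convergence, which gives
$\|u(x_n,\cdot)-\bar u\|_1\to0$ and $J(\bar u)=\lim J(u(x_n,\cdot))=c_0$. Hence
$\bar u\in\M$.
\end{proof}

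\subsection{A Hamiltonian identity and the decay of the kinetic energy}
\label{kinetic}

Multiplying \eqref{system} by $u_y$ gives
\[
\partial_x(u_x\cdot u_y)
=\partial_y\big(W(u)+\tfrac12|u_x|^2-\tfrac12|u_y|^2\big).
\]
After integration in $y$ we see that $\langle u_x,u_y\rangle$ does not depend on
$x$. It tends to $0$ at infinity by Lemma \ref{limits}, and therefore
\begin{equation}\label{orth}
\langle u_x(x,\cdot),u_y(x,\cdot)\rangle=0,\qquad x\in\R.
\end{equation}

Nondegeneracy of the connections enters through the following spectral gap:
there is $\mu>0$ such that
\begin{equation}\label{gap}
\langle T_{\bar u}\varphi,\varphi\rangle\geq
\mu\Big(\|\varphi\|^2-\frac{\langle\varphi,\bar u'\rangle^2}{\|\bar u'\|^2}\Big),
\qquad \bar u\in\M,\quad\varphi\in H^2(\R;\R^m).
\end{equation}
Indeed, $T_{\bar u}$ is self-adjoint, and it is nonnegative because $\bar u$
minimizes $J$. Since $W_{uu}(a_\pm)>0$, there are $b,R,\gamma>0$ with
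$T_{\bar u}+b\mathbf 1_{[-R,R]}\geq\gamma$. Multiplication by
$\mathbf 1_{[-R,R]}$ is compact from $H^2$ to $L^2$, and by Weyl's theorem
\cite[Section XIII.4]{RS} such a perturbation leaves the essential spectrum
unchanged. Hence $0$ is an isolated point of the spectrum of $T_{\bar u}$. Its
eigenspace is $\R\bar u'$, so the spectral theorem gives \eqref{gap} for this
$\bar u$. One value of $\mu$ serves for all of $\M$, by translation invariance
and because $N$ is finite.

\begin{lemma}\label{ux}
With $\kappa=\sqrt\mu/2$, we have $\|u_x(x,\cdot)\|\leq Ce^{-\kappa|x|}$ for all
$x\in\R$.
\end{lemma}

\begin{proof}
Let $f(x)=\|u_x(x,\cdot)\|^2$ and $\epsilon\in(0,1)$. By Lemma \ref{limits} there
is $x_0>0$ such that, for each $x$ with $|x|\geq x_0$, some $\bar u\in\M$
satisfies $\|u(x,\cdot)-\bar u\|_1\leq\epsilon$. Fix such a pair $x,\bar u$. Then
\[
\|W_{uu}(u(x,\cdot))-W_{uu}(\bar u)\|_{L^\infty}\leq C\epsilon,\qquad
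|\langle u_x,\bar u'\rangle|=|\langle u_x,\bar u'-u_y\rangle|
\leq\epsilon\|u_x\|,
\]
where the equality is \eqref{orth}. Differentiating \eqref{system} gives
$u_{xxx}=-u_{xyy}+W_{uu}(u)u_x$. With \eqref{gap} it follows that
\[
\tfrac12f''=\|u_{xx}\|^2+\langle u_{xxx},u_x\rangle
\geq\langle T_{\bar u}u_x,u_x\rangle-C\epsilon\|u_x\|^2
\geq(\mu-C\epsilon)f,
\]
where $C$ does not depend on $\epsilon$, $x$ or $\bar u$. We fix $\epsilon$ so
small that $f''\geq\mu f$ for $|x|\geq x_0$.

On $[x_0,+\infty)$ the function $F(x)=f(x)-f(x_0)e^{-\sqrt\mu(x-x_0)}$ satisfies
$F''\geq\mu F$, so it has no positive interior maximum. It vanishes at $x_0$ and
tends to $0$ at $+\infty$. Hence $F\leq0$. The half-line $(-\infty,-x_0]$ is
treated alike, and $f$ is bounded on $[-x_0,x_0]$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{end}

By Lemma \ref{limits} there are $\bar u_+\in\{\bar u_1,\dots,\bar u_N\}$,
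$\eta_+\in\R$ and $x_n\to+\infty$ with
$\|u(x_n,\cdot)-\bar u_+(\cdot-\eta_+)\|\to0$. For $x\geq0$ let
$w=u(x,\cdot)-\bar u_+(\cdot-\eta_+)$. Lemma \ref{ux} gives
\[
\|w\|=\lim_{n\to\infty}\|u(x,\cdot)-u(x_n,\cdot)\|
\leq\int_x^\infty\|u_x(s,\cdot)\|\,ds\leq Ce^{-\kappa x}.
\]
We have $\|w'\|^2\leq\|w\|\,\|w''\|$, and $\|w''\|\leq C$ by Lemma \ref{decay}.
Arguing in the same way for $x\leq0$, we find $\bar u_-$ and $\eta_-$ such that
\begin{equation}\label{H1}
\|u(x,\cdot)-\bar u_{\sigma(x)}(\cdot-\eta_{\sigma(x)})\|_1
\leq Ce^{-\kappa|x|/2},\qquad x\in\R.
\end{equation}
The $H^1$ norm dominates the supremum norm, so this proves \eqref{asy-x}.

Suppose finally that $\bar u_-=\bar u_+=\bar u$, and apply Lemma \ref{compare}
with this $\bar u$ and these $\eta_\pm$. By \eqref{H1} the right side of
\eqref{upper} tends to $0$ as $L\to\infty$. Since $g\geq0$, we get $g\equiv0$,
and in particular $u_x\equiv0$. Now \eqref{H1} gives $u(x,y)=\bar u(y-\eta_+)$.
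\qed

\begin{remark}
Lemmas \ref{decay}--\ref{limits} make no use of the kernel of $T_{\bar u}$. If
$N=1$, Lemma \ref{limits} provides $L_n\to\infty$ and $\eta_\pm\in\R$ with
$\|u(\pm L_n,\cdot)-\bar u_1(\cdot-\eta_\pm)\|_1\to0$, and Lemma \ref{compare}
with $L=L_n$ gives $g\equiv0$. So, when the minimizing connection is unique up
to translation, a minimizer satisfying \eqref{avoid} is a translate of it even
if the connection is degenerate.
\end{remark}

\end{document}
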